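# Global Stability and Optimal Enhancement of the Supersolid in Bose-Bose-Fermi Mixtures on a Square Lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Half-filled fermions on a square lattice can drive Bose condensates into a supersolid or into phase separation. For any number of condensates, we minimize the mean-field free energy over density profiles of every period and amplitude. We prove that, at weak enough Bose-Fermi coupling, every miscible mixture is uniform above $T_{\rm DW}$ and a checkerboard supersolid at all lower temperatures. The condition on the coupling is optimal up to a constant factor. A second, explicit criterion applies at any coupling. We also find the optimal enhancement of $T_{\rm DW}$: a second species can bring it arbitrarily close to its value for noninteracting bosons.

## I. INTRODUCTION

A supersolid has both the phase coherence of a superfluid and the broken translation symmetry of a crystal. It was first proposed for solid helium [1], and its signatures have since been seen in ultracold gases [2].

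Bose-Fermi mixtures in optical lattices offer a route that needs only contact interactions. Büchler and Blatter [3] showed that Fermi-surface nesting softens the condensate at $Q=(\pi,\pi)$ at a temperature $T_{\rm DW}$, while the van Hove singularity favors phase separation. Orth, Bergman and Le Hur [4] treated other lattices and optimized the parameters, and dynamical mean-field calculations found supersolids in three dimensions [5]. Yan, Yang and Wan [6] added a second condensate, equally coupled to the fermions. They found that the joint long-wavelength instability of the condensates precedes that of either one. They also found that $T_{\rm DW}$ rises, by a factor of up to about 1.3 for the parameters of Ref. [3].

The analytic results in Refs. [3,4,6] rest on linear response and on trial states with a few Fourier components. They do not exclude a first-order transition to another density pattern. Global optimality of the checkerboard is known for the Falicov-Kimball model [7] and the static Holstein model [8], where the classical field has no gradient energy. Boson hopping supplies such an energy, and it is largest for the checkerboard itself.

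In this work, we allow any number of condensates with unequal couplings, and compare the supersolid with all periodic profiles. The bosons enter through two induced attractions, $W_0$ at long wavelength and $W_Q$ at $Q$. With $J_F$ the fermion hopping, we prove that there is an absolute constant $c_*>0$ such that $W_0^2\le c_*J_FW_Q$ makes the supersolid the global minimum at every $T<T_{\rm DW}$. The statement is false for any constant larger than $\pi^2$. We also give an explicit criterion at arbitrary coupling, and the least upper bound on $T_{\rm DW}$. The method is a quantitative form of the concavity argument of Kennedy and Lieb [7]. As in Refs. [3,6], the condensates are static mean fields. The fermions are treated exactly.

Section II defines the free energy and bounds the fermionic response. Section III determines the equilibrium phases and the optimal enhancement. Section IV gives the conclusions.

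## II. MULTICOMPONENT MIXTURES IN A SQUARE LATTICE

In the lowest band the Hamiltonian is

$$
\begin{aligned}
H={}&-\sum_{\langle xy\rangle}\Big(J_Fc_x^\dagger c_y+\sum_\alpha J_\alpha b_{\alpha x}^\dagger b_{\alpha y}+{\rm h.c.}\Big)\\
&+\frac12\sum_{x,\alpha,\beta}U_{\alpha\beta}b^\dagger_{\alpha x}b^\dagger_{\beta x}b_{\beta x}b_{\alpha x}
+\sum_{x,\alpha}g_\alpha b^\dagger_{\alpha x}b_{\alpha x}c_x^\dagger c_x .
\end{aligned}\tag{1}
$$

The hoppings are positive and the vector $g$ is nonzero. The matrix $U$ is positive definite, which is the miscibility condition. Reference [6] has two species with $g_1=g_2$.

We replace the boson operators by condensate amplitudes, whose phases are uniform at a minimum. Write their densities as $n_\alpha+\rho_{\alpha x}$, where $\rho$ has zero mean and an arbitrary period, taken even. The fermions feel the potential $V_x=g\cdot\rho_x$. Following Refs. [3,6], we keep the boson kinetic energy to second order in $\rho$, and return to this point at the end of Sec. III. Up to a constant, the free energy per site is

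$$
F(\rho)=\frac12\sum_q\rho_q^\dagger(U+s_qD)\rho_q+\Phi(V),\qquad
\Phi(V)=-T\,{\rm tr}\ln\Big(2\cosh\frac{h+V}{2T}\Big).\tag{2}
$$

Here $D={\rm diag}(4J_\alpha/n_\alpha)$ and $s_q=\frac12[\sin^2(q_1/2)+\sin^2(q_2/2)]$. The hopping operator $h$ has dispersion $\epsilon_k=-2J_F(\cos k_1+\cos k_2)$.

An overline denotes a spatial average, with $\sum_q|V_q|^2=\overline{V^2}$, and $\langle\cdot\rangle$ denotes a Brillouin-zone average. The symbol ${\rm tr}$ is the trace per site on the infinite lattice. It is an average over finite Bloch matrices, so matrix inequalities apply to it.

Equation (2) fixes the fermionic chemical potential at the band center. Fixing the fermion density at $1/2$ instead can only raise $F$, and leaves it unchanged for the uniform, checkerboard and stripe states used below. Our conclusions therefore hold in both ensembles.

Define

$$
W_0=g^TU^{-1}g,\qquad W_Q=g^T(U+D)^{-1}g<W_0 .\tag{3}
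$$

Since $U+sD=(1-s)U+s(U+D)$, the Cauchy-Schwarz inequality gives

$$
\sum_q\rho_q^\dagger(U+s_qD)\rho_q\ge\frac{w}{W_0}+\frac{\overline{V^2}-w}{W_Q},
\qquad w=\sum_q(1-s_q)|V_q|^2 .\tag{4}
$$

The quantity $w$ vanishes exactly when $V$ is a multiple of $\sigma_x=(-1)^{x_1+x_2}$.

We next consider the fermionic response. Sums over $\omega$ run over the positive Matsubara frequencies $(2n+1)\pi T$, and $T\sum_\omega$ means $\int_0^\infty d\omega/2\pi$ at $T=0$. For $\Delta\ge0$ put $\Omega=(\omega^2+\Delta^2)^{1/2}$ and

$$
\Pi_\Omega(q)={\rm Re}\Big\langle\frac1{(\Omega+i\epsilon_k)(\Omega+i\epsilon_{k+q})}\Big\rangle,\qquad
\chi_\Delta(q)=2T\sum_\omega\Pi_\Omega(q).\tag{5}
$$

Thus $\chi_0$ is the static Lindhard function, taken positive. We abbreviate $m=\Pi_\Omega(Q)=\langle(\epsilon^2+\Omega^2)^{-1}\rangle$.

Insert $1/(ab)=\int_0^1dz\int_0^\infty dt\,t\,e^{-t[za+(1-z)b]}$ into Eq. (5). The average over $k$ gives the Bessel product $\mathcal J_0(2J_Fr_1t)\mathcal J_0(2J_Fr_2t)$, where $r_i^2=1-4z(1-z)\sin^2(q_i/2)$. This product is the average of $\mathcal J_0(2J_F|r_1+r_2e^{i\phi}|t)$ over $\phi$. Using $\int_0^\infty te^{-\Omega t}\mathcal J_0(bt)\,dt=\Omega(\Omega^2+b^2)^{-3/2}$, we obtain

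$$
\Pi_\Omega(q)=\int_0^1dz\int_0^{2\pi}\frac{d\phi}{2\pi}\,
\frac{\Omega}{[\Omega^2+4J_F^2(r_1^2+r_2^2+2r_1r_2\cos\phi)]^{3/2}} .\tag{6}
$$

By convexity, the angular average does not decrease when $2r_1r_2$ is replaced by $r_1^2+r_2^2=2-8z(1-z)s_q$. The resulting bound is convex in $s_q$ and exact at $q=0$ and $q=Q$. Hence

$$
0<\Pi_\Omega(q)\le(1-s_q)\Pi_\Omega(0)+s_q\,m .\tag{7}
$$

At these two wave vectors, Eq. (6) gives

$$
m=\frac{2K(\kappa)}{\pi\Omega\sqrt{\Omega^2+16J_F^2}},\qquad
\Pi_\Omega(0)=\frac{E(\kappa)}{K(\kappa)}\,m,\qquad
\kappa=\frac{16J_F^2}{\Omega^2+16J_F^2},\tag{8}
$$

where $K$ and $E$ are the complete elliptic integrals with parameter $\kappa$.

## III. INSTABILITIES AND EQUILIBRIUM PHASES

By Eqs. (4) and (7), the uniform state is linearly stable when $W_0\chi_0(0)<1$ and $W_Q\chi_0(Q)<1$. No incommensurate instability can therefore precede those at $0$ and $Q$. The latter occurs at the unique temperature $T_{\rm DW}$ where $W_Q\chi_0(Q)=1$.

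From now on, $\Delta=0$ for $T\ge T_{\rm DW}$. For $T<T_{\rm DW}$, $\Delta$ is the unique positive solution of

$$
\frac1{W_Q}=\chi_\Delta(Q)=\Big\langle\frac{\tanh(\sqrt{\epsilon^2+\Delta^2}/2T)}{2\sqrt{\epsilon^2+\Delta^2}}\Big\rangle .\tag{9}
$$

The candidate equilibrium profiles and their free energy are

$$
\rho^*_x=\pm\frac{\Delta}{W_Q}(U+D)^{-1}g\,\sigma_x,\qquad
F_*=\frac{\Delta^2}{2W_Q}+\Phi(\Delta\sigma).\tag{10}
$$

To compare them with an arbitrary profile, let $A=h^2+\Omega^2$. Since $(h+\Delta\sigma)^2=h^2+\Delta^2$, the product formula for $\cosh$ gives the identity

$$
\Phi(V)=\Phi(\Delta\sigma)-\tfrac12\chi_\Delta(Q)\big(\overline{V^2}-\Delta^2\big)+T\sum_\omega R_\omega(V),\tag{11}
$$

$$
R_\omega(V)=m\big(\overline{V^2}-\Delta^2\big)-{\rm tr}\ln[\omega^2+(h+V)^2]+{\rm tr}\ln A .\tag{12}
$$

Concavity of the logarithm gives $R_\omega\ge0$, which is the mechanism of Refs. [7,8]. With boson hopping we need more. Suppose that, for all periodic $V$,

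$$
T\sum_\omega R_\omega(V)\ge\tfrac12\Gamma w .\tag{13}
$$

Then Eqs. (4), (9) and (11) give

$$
2(F-F_*)\ge\big[W_Q^{-1}-\chi_\Delta(Q)\big]\big(\overline{V^2}-w\big)+\big[W_0^{-1}-\chi_\Delta(Q)+\Gamma\big]w .\tag{14}
$$

The first term is nonnegative. Thus $F\ge F_*$ whenever

$$
W_0\,[\chi_\Delta(Q)-\Gamma]<1 .\tag{15}
$$

In that case $F=F_*$ forces $w=0$, so $V=\Delta'\sigma$. The function $\Delta'^2/2W_Q+\Phi(\Delta'\sigma)$ is strictly convex in $\Delta'^2$, so $\Delta'=\pm\Delta$. Equality in Eq. (4) then fixes $\rho$. Hence the profiles (10) are the only minimizers.

We now prove Eq. (13) with an explicit $\Gamma$. Put

$$
P=A^{-1/2}(\omega^2+h^2+V^2)A^{-1/2},\qquad Y=Y(V)=A^{-1/2}(hV+Vh)A^{-1/2}.
$$

Then $P+Y>0$ and $R_\omega={\rm tr}(P-1)-{\rm tr}\ln(P+Y)$. Conjugation by $\sigma$ preserves $P$ and reverses $Y$. In each Bloch block, the eigenvectors $e$ of $Y$ with nonzero eigenvalues can therefore be chosen in pairs, with eigenvalues $\pm y$ and the same value of $p=e^\dagger Pe$. The determinant of a positive matrix is at most the product of its diagonal entries, so

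$$
R_\omega\ge{\rm Av}\big[p-1-\tfrac12\ln(p^2-y^2)\big],\tag{16}
$$

where Av is the average over all eigenvectors.

The numbers $p$ and $y$ are constrained. We have $a=\|hA^{-1/2}e\|^2\le\kappa$ and $\|VA^{-1/2}e\|^2\le p-a$, so $y^2\le4a(p-a)$. For $p\ge2\kappa$ this implies $p^2-y^2\ge(p-2\kappa)^2$.

Let $\theta=1/(1+2\kappa)$ and $p_0=\theta^{-1/2}$. We claim that

$$
f(p,t)=p-1-\tfrac12\ln(p^2-t)-\tfrac12\theta t
$$

is nonnegative for all allowed $t=y^2$. It is convex in $t$ and stationary at $t=p^2-p_0^2$, which leaves three cases.

1. If $p\le p_0$, then $f\ge f(p,0)=p-1-\ln p\ge0$.
2. If $u=p-2\kappa\ge p_0$, then $f\ge f(p,p^2-u^2)$, and this equals
$$[\theta u-1-\ln(\theta u)]+[2\kappa-2\kappa^2\theta-\ln(1+2\kappa)].$$
Both brackets are nonnegative, the second because $\ln x\le(x-1/x)/2$ for $x\ge1$.
3. If $p_0\le p\le p_0+2\kappa$, then $f\ge f(p,p^2-p_0^2)$. This is concave in $p$, and it is nonnegative at both endpoints by the first two cases.

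It follows that $R_\omega\ge\theta M(V)$, where

$$
M(V)=\tfrac12{\rm tr}\,Y^2=\sum_q[m-\Pi_\Omega(q)]|V_q|^2\ge[m-\Pi_\Omega(0)]\,w .\tag{17}
$$

The last step uses Eq. (7). We have obtained the first result.

*At any temperature and coupling, the profiles (10) are the only global minimizers if Eq. (15) holds with*

$$
\Gamma=\Gamma_1=2T\sum_\omega\frac{\Omega^2+16J_F^2}{\Omega^2+48J_F^2}\,\big[m-\Pi_\Omega(0)\big].\tag{18}
$$

At $T=T_{\rm DW}$ this can be compared with the requirement of linear stability at long wavelength:

$$
\begin{aligned}
&\text{sufficient:}&&W_Q^{-1}-W_0^{-1}<\Gamma_1,\\
&\text{necessary:}&&W_Q^{-1}-W_0^{-1}\le\chi_0(Q)-\chi_0(0).
\end{aligned}\tag{19}
$$

The two thresholds differ by less than a factor of three, and their ratio tends to one as $T_{\rm DW}/J_F\to\infty$.

For example, let $T_{\rm DW}=J_F$. Tabulated values of $K$ and $E$ at the first two frequencies give $\Gamma_1>0.0255/J_F$. Together with $m\le\omega^{-2}$ at the others, they give $\chi_0(Q)<0.2035/J_F$. So $W_0/W_Q\le8/7$ suffices at and near $T_{\rm DW}$.

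Consider two otherwise identical species with $U_{11}=U_{22}=U_B$, $U_{12}=\lambda U_B$ and $t_B=8J_\alpha/(n_\alpha U_B)$. For $g_1=g_2$ we have $W_0/W_Q=1+t_B/(2+2\lambda)$. At the value $t_B=0.55$ of Refs. [3,6], the transition at $T_{\rm DW}=J_F$ is therefore a continuous transition into the global minimum for $0.93\le\lambda<1$.

At weak coupling the factor of three matters, because it restricts $W_0/W_Q$ to values below about $3/2$. We now remove this restriction. Set $J_F=1$, $\tau=\max(T,\Delta)$ and $\ell(x)=\ln(2+1/x)$. The letters $c$ and $C$ denote positive absolute constants that may change from line to line.

The density of states lies between two constant multiples of $\ell(|\epsilon|)$ on $|\epsilon|<4$. This fact and Eq. (8) give

$$
\begin{gathered}
m\le C\ell(\Omega)/\Omega,\qquad m\ge c\,\ell(\Omega)/\Omega\quad(\Omega\le3),\qquad \Pi_\Omega(0)\le C\min(\Omega^{-1},\Omega^{-2}),\\
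{\rm tr}\,A^{-3/4}\le C\Omega^{1/2}m,\qquad c\,m\le\Omega^2\,{\rm tr}\,A^{-2}\le m .
\end{gathered}\tag{20}
$$

We use two standard inequalities [9]. Weyl's inequality bounds the sum of the $r$th powers of the moduli of the eigenvalues by the same sum for the singular values. The Kato-Seiler-Simon inequality, obtained by interpolation between $r=2$ and $r=\infty$, reads

$$
{\rm tr}\,|f_1(x)f_2(k)|^r\le\overline{|f_1|^r}\,\langle|f_2|^r\rangle,\qquad r\ge2 .\tag{21}
$$

The first step separates the sites where $V$ is large. Fix $\omega\ge4\Delta$, so that $\omega$ and $\Omega$ are comparable. Let $V_<$ be the restriction of $V$ to the sites with $|V_x|\le\omega/2$, and let $V_>=V-V_<$. Put $G=(h-i\omega)^{-1}$ and $G_<=(h+V_<-i\omega)^{-1}$. Adding $V_>$ changes ${\rm tr}\ln[\omega^2+(h+V_<)^2]$ by $2{\rm Av}\ln|1+z|$, where $z$ runs over the eigenvalues of $G_<V_>$. We bound this change using

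$$
\ln|1+z|\le{\rm Re}\,z+\min(|z|^2/2,\,2|z|)\le{\rm Re}\,z+|z|^{3/2}.
$$

A Neumann series gives $G_<=|G|^{1/2}B|G|^{1/2}$ with $\|B\|\le2$. Thus the $z$ are the eigenvalues of $B|G|^{1/2}V_>|G|^{1/2}$. Weyl's and Hölder's inequalities, and Eq. (21) with $r=3$, give

$$
{\rm Av}|z|^{3/2}\le C\,\overline{|V_>|^{3/2}}\,\langle|G|^{3/2}\rangle\le Cm\,\omega^{1/2}\,\overline{|V_>|^{3/2}} .
$$

For the linear term, ${\rm Re}\,G_{xx}=0$ and $G_<-G=-GV_<(1+GV_<)^{-1}G$. Hence $|{\rm Re}(G_<)_{xx}|\le\omega\langle|G|^2\rangle\le Cm\omega$. Since $|V_>|>\omega/2$ on its support, we obtain

$$
R_\omega(V)\ge R_\omega(V_<)+m\overline{V_>^2}-Cm\,\omega^{1/2}\,\overline{|V_>|^{3/2}} .\tag{22}
$$

The second step shows that the large sites always cost a fixed fraction of $m\overline{V_>^2}$. The operator $Z=(h+V+i\omega)A^{-1}(h+V-i\omega)$ has the same spectrum as $P+Y$, so $R_\omega={\rm tr}(Z-1-\ln Z)$. Let $S$ be Hermitian with $\|S\|\le1/2$. Applying ${\rm tr}\ln X\le{\rm tr}(X-1)$ to $X=Z^{1/2}(1-S)Z^{1/2}$ gives

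$$
R_\omega\ge{\rm tr}\,S(Z-1)+{\rm tr}[S+\ln(1-S)]\ge{\rm tr}\,S(Z-1)-{\rm tr}\,S^2 .\tag{23}
$$

Put $\mathcal H=\Omega^2A^{-1}$ and $\xi_x=(V_x+i\omega)/\Omega$. The kernel $\mathcal H_{xy}$ connects only sites of the same sublattice, and for such sites

$$
(Z-1)_{xy}=\mathcal H_{xy}(\xi_x\xi_y^*-1).
$$

Let $\eta_x$ have the phase of $\xi_x$ and the modulus $\min(|\xi_x|,2)$. Choose $S=(\eta\mathcal H\eta^*-\mathcal H)/8$, which has norm at most $1/2$.

Write $\zeta=\eta_x\eta_y^*$, so that $\xi_x\xi_y^*=b\zeta$ with $b\ge1$. If $b>1$, then $|\zeta|\ge2\omega/\Omega>1$. In all cases, therefore,

$$
{\rm Re}[(\zeta^*-1)(b\zeta-1)]=|\zeta-1|^2+(b-1)(|\zeta|^2-{\rm Re}\,\zeta)\ge|\zeta-1|^2 .
$$

By Eq. (23), $R_\omega$ is at least the average over $x$ of $\frac7{64}\sum_y|\mathcal H_{xy}|^2|\eta_x\eta_y^*-1|^2$.

If $|V_x|\ge\omega/2$, then $\zeta\ne1$, because equal phases force $V_y=V_x$ and then $\zeta=|\eta_x|^2>1$. This remains true when $V_x/\omega$ or $V_y/\omega$ is $\pm\infty$. Since $0\le\Delta/\omega\le1/4$, compactness gives $|\zeta-1|\ge c$.

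Let $\nu$ be the fraction of sites in the support of $V_>$. Equation (20) now gives $R_\omega\ge cm\omega^2\nu$. On the other hand, Eq. (22) and $R_\omega(V_<)\ge0$ give $R_\omega\ge\frac12m\overline{V_>^2}-Cm\omega^2\nu$. Eliminating $\nu$, we find

$$
R_\omega(V)\ge c\,m\,\overline{V_>^2},\qquad\omega\ge4\Delta .\tag{24}
$$

The third step recovers almost all of $M(V)$ at high frequency. We have $(p^2-y^2)(1+y^2)\le e^{2(p-1)}$, since the left side is at most $p^2$ for $p\le1$ and at most $(1+p^2)^2/4$ for $p\ge1$. Equation (16) therefore gives

$$
R_\omega(V_<)\ge\tfrac12{\rm tr}\ln[1+Y(V_<)^2]\ge M(V_<)-\tfrac14{\rm tr}\,Y(V_<)^4 .
$$

Put $v=\Lambda\tau$, where the constant $\Lambda\ge4$ will be fixed below. Let $V_0$ be the restriction of $V$ to the sites with $|V_x|\le v$, and let $V_1=V-V_0$. Take $\omega\ge6v$ and write $V_<=V_0+V_2$.

We have $\|Y(V_0)\|\le2v/\omega$. Also $M(V_0)\le2M(V)+2m\overline{V_1^2}$, because $\Pi_\Omega>0$. Applying Eq. (21) with $r=4$ to $V_2A^{-1/2}$, we get

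$$
\tfrac14{\rm tr}\,Y(V_<)^4\le2\,{\rm tr}\,Y(V_0)^4+2\,{\rm tr}\,Y(V_2)^4
\le\frac{32v^2}{\omega^2}\Big[M(V)+m\overline{V_1^2}\Big]+\frac{32m}{\omega^2}\overline{V_2^4}.
$$

In position space, the kernel of $\Pi_\Omega$ is bounded by $|(h-i\Omega)^{-1}_{xy}|^2$, whose sum over $y$ is $m$. Expanding Eq. (17) and using $\Pi_\Omega>0$ again gives

$$
M(V_<)+m\overline{V_>^2}\ge M(V)-m\omega\overline{|V_>|}.
$$

Inserting these three estimates in Eq. (22), we obtain

$$
R_\omega(V)\ge\Big(1-\frac{32v^2}{\omega^2}\Big)M(V)
-Cm\,\overline{V_1^2\Big[\frac{v^2}{\omega^2}+\min\Big(\frac{V^2}{\omega^2},\Big|\frac\omega V\Big|^{1/2}\Big)\Big]} .\tag{25}
$$

Finally we sum over frequencies, assuming first that $v\le1$. For $\omega\ge6v$ we have $m\le C\ell(v)/\omega$. The sum $T\sum_{\omega\ge6v}\omega^{-1}[\cdots]$ of the square bracket in Eq. (25) is bounded independently of $V_x$, since each term decays as a power away from $\omega\sim v$ or $\omega\sim|V_x|$. With Eqs. (17) and (20), this yields

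$$
T\sum_{\omega\ge6v}R_\omega\ge\Big[T\sum_{\omega\ge6v}m-C\ell(v)\Big]w-C_1\ell(v)\overline{V_1^2},\tag{26}
$$

where $C_1$ does not depend on $\Lambda$.

For $4\tau\le\omega\le2v$, the support of $V_>$ contains that of $V_1$. By Eqs. (20) and (24), these frequencies contribute at least $c\,\ell(v)\ln(\Lambda/C)\overline{V_1^2}$. We fix $\Lambda$ large enough for this to cancel the last term of Eq. (26). All remaining frequencies have $R_\omega\ge0$.

Since $\Omega\ge\tau$, we also have $T\sum_{\omega<6v}m\le C\ell(\tau)$. Hence Eq. (13) holds with

$$
\Gamma=\Gamma_2=\chi_\Delta(Q)-C\ell(\tau).\tag{27}
$$

If instead $v>1$, then $\chi_\Delta(Q)\le1/(2\tau)<\Lambda/2$. Enlarging $C$ makes $\Gamma_2\le0$, so Eq. (13) again holds.

Condition (15) now reads $CW_0\ell(\tau)<1$. By Eq. (20), $\chi_\Delta(Q)\ge c\,\ell(\tau)^2$ for small $\tau$. Since $\chi_\Delta(Q)\le1/W_Q$, we have $\ell(\tau)\le C(1+W_Q^{-1/2})$ at every temperature. Suppose that $W_0^2\le c_*W_Q$. Then $W_0\le c_*$, and so $W_0\ell(\tau)\le C(c_*+\sqrt{c_*})$. Choosing $c_*$ small and restoring $J_F$, we reach the main result.

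*There is an absolute constant $c_*>0$ such that, if*

$$
W_0^2\le c_*J_FW_Q ,\tag{28}
$$

*the uniform state is the only global minimizer for $T\ge T_{\rm DW}$, and the two checkerboard supersolids (10) are the only global minimizers for $0\le T<T_{\rm DW}$.*

The ratio $W_0^2/W_Q$ scales as the square of $g$. Every miscible mixture, with any boson hoppings, therefore satisfies Eq. (28) at weak enough coupling. It then does not phase separate at any temperature, even though the uniform state has a long-wavelength instability at low $T$.

The form of Eq. (28) cannot be improved. Suppose that $W_0^2\ge c'J_FW_Q$ with $c'>\pi^2$. Set $J_F=1$ again, take $T\le T_{\rm DW}$, and let $W_Q\to0$, so that $L=\ln(1/\tau)\to\infty$. The density of states behaves as $N_0\ln(1/|\epsilon|)$ with $N_0=1/(2\pi^2)$. Equation (9) gives $W_Q^{-1}=[1+o(1)]N_0L^2/2$, and hence

$$
W_0^{-1}\le\big[\pi/\sqrt{c'}+o(1)\big]N_0L .
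$$

Consider alternating stripes of equal width, with $\rho=\pm\mu U^{-1}g/W_0$ and $\mu=\Lambda'\tau$ for a fixed $\Lambda'$. The fermionic compressibility is $[1+o(1)]N_0L$ for uniform potentials between $-\mu$ and $\mu$. As the width grows,

$$
F-F(0)\to\tfrac12\mu^2\big\{W_0^{-1}-[1+o(1)]N_0L\big\}.
$$

For the checkerboard, $-x-\ln(1-x)\le-x\ln(1-x)$ on $[0,1)$ gives $R_\omega(0)\le m\Delta^2\ln(1+\Delta^2/\omega^2)$. Since $T\sum_\omega\ln(1+\Delta^2/\omega^2)\le\Delta/2$, we get

$$
F(0)-F_*=T\sum_\omega R_\omega(0)\le CL\tau^2 .
$$

For large $\Lambda'$ and small $W_Q$, the phase-separated state thus has lower free energy than the checkerboard at every $T\le T_{\rm DW}$. The best constant in Eq. (28) is therefore at most $\pi^2$. For one species, $\pi^2$ corresponds to the line on which the two instability temperatures of Ref. [3] coincide.

We can now determine how much additional species can help. Both $T_{\rm DW}$ and $\Delta$ increase with

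$$
W_Q=\max_d\,\big[2g\cdot d-d^T(U+D)d\big].\tag{29}
$$

Removing a species restricts $d$, so it cannot raise $W_Q$. The same holds for $W_0$. This extends both temperature comparisons of Ref. [6] to arbitrary couplings. Since $U>0$,

$$
W_Q<W_{\max}=g^TD^{-1}g=\sum_\alpha\frac{n_\alpha g_\alpha^2}{4J_\alpha}.\tag{30}
$$

This bound is sharp for two species with $g_2\neq0$, even when the repulsion $U_{11}$ of the first is prescribed. Choose $U_{12}=aU_{11}$ and $U_{22}=a^2U_{11}+\delta$, where $a=-g_1D_{22}/(g_2D_{11})$ and $\delta>0$. Then $U$ is positive definite, and all its entries are repulsive if $g_1g_2<0$. Taking $d=D^{-1}g$ in Eq. (29) gives

$$
W_Q\ge W_{\max}-\delta\,(g_2/D_{22})^2 .
$$

*The least upper bound on $T_{\rm DW}$ is therefore the solution of $W_{\max}\chi_0(Q)=1$, the value for noninteracting bosons.* For each $\delta>0$, Eq. (28) guarantees that the enhanced supersolid is the equilibrium state at weak coupling. The mechanism is a soft spin mode near the miscibility threshold, which has also been proposed as a way to enhance fermion pairing [10].

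As an illustration, take the symmetric mixture considered above, now with $g_1=-g_2$. At weak coupling $\ln(J_F/T_{\rm DW})\sim2\pi(J_F/W_Q)^{1/2}$. In terms of the one-species temperature $T'_{\rm DW}$,

$$
\frac{T_{\rm DW}}{J_F}=\Big(\frac{T'_{\rm DW}}{J_F}\Big)^{\gamma+o(1)},\qquad
\gamma=\sqrt{\frac{2-2\lambda+t_B}{4+2t_B}} .\tag{31}
$$

At $t_B=0.55$ the exponent approaches its optimal value, about $0.33$, as $\lambda\to1$. With equal couplings, as in Ref. [6], $\lambda$ changes sign in Eq. (31). The exponent of a repulsive symmetric mixture is then at least $1/\sqrt2$.

It remains to examine the quadratic approximation in Eq. (2). On each bond put $u=(\rho_x+\rho_y)/2$ and $d=(\rho_x-\rho_y)/2$. Up to a constant, the full Gross-Pitaevskii energy per site is the bond average of

$$
\sum_\alpha4J_\alpha\Big[n_\alpha+u_\alpha-\sqrt{(n_\alpha+u_\alpha)^2-d_\alpha^2}\Big]+\tfrac12\big(u^TUu+d^TUd\big).\tag{32}
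$$

Let $\rho=d^*\sigma$ minimize the full free energy among checkerboards, with $\Delta=g\cdot d^*\ge0$. The infinite slope of the square root ensures that $r_\alpha=(n_\alpha^2-d_\alpha^{*2})^{1/2}>0$. Put $D^*={\rm diag}(4J_\alpha/r_\alpha)$ and $W_Q^*=g^T(U+D^*)^{-1}g$. Stationarity gives $(U+D^*)d^*=\chi_\Delta(Q)\Delta\,g$, so $W_Q^*\chi_\Delta(Q)=1$ if $\Delta>0$. If $\Delta=0$, then $d^*=0$, and minimality gives $W_Q^*\chi_0(Q)\le1$.

Now use $\sqrt y\le(y+r_\alpha^2)/2r_\alpha$. Apart from a constant and terms linear in $u$, which average to zero, Eq. (32) is at least

$$
\tfrac12u^T(U-D^*)u+\tfrac12d^T(U+D^*)d ,
$$

with equality at $u=0$, $d=\pm d^*$. The bond averages of $(g\cdot u)^2$ and $(g\cdot d)^2$ are $w$ and $\overline{V^2}-w$. If $U>D^*$, Eq. (14) and both sufficient criteria therefore hold for the full energy, with $W_Q$ replaced by $W_Q^*$ and $W_0$ by $g^T(U-D^*)^{-1}g$.

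Since $\chi_\Delta(Q)\Delta\le1/2$, we have $d^*\to0$ uniformly in $T$ as $g\to0$. The weak-coupling result thus holds without the quadratic approximation whenever $U>D$. For one species this means $t_B<2$.

## IV. CONCLUSIONS

We have shown that the checkerboard supersolid is the global minimum of the mean-field free energy at all temperatures below $T_{\rm DW}$, for every miscible mixture at weak enough Bose-Fermi coupling. The condition (28) is optimal up to its constant, and Eq. (18) gives an explicit criterion at any coupling. A second condensate can raise $T_{\rm DW}$ arbitrarily close to the ideal-gas value, and no further.

We have not computed $c_*$, and whether it can be taken arbitrarily close to $\pi^2$ at weak coupling remains open. Thermal and quantum fluctuations of the condensates lie outside the present treatment.
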